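\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Klf}{\mathbf K^{\rm lf}}
\newcommand{\seb}{{\rm sb}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Wr}{{\rm Wr}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\etp}{{\rm etp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title[Universal lf groups]{Universal lf groups and countably complete ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

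\begin{abstract}
Let $\mu$ be an uncountable strong limit cardinal of cofinality $\aleph_0$.
Shelah showed that a universal locally finite group of cardinality $\mu$, when
one exists, can be chosen canonically, and asked whether one exists. We prove in
ZFC that it exists if and only if every large enough regular cardinal below
$\mu$ carries a uniform countably complete ultrafilter. When this fails, no
locally finite group of cardinality $<2^\mu$ contains all those of cardinality
$\mu$. In particular there is no universal locally finite group of cardinality
$\beth_\omega$. The group theory is done in \S1 and \S2, non-existence is proved
in \S3, and existence in \S4.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction
\medskip

\noindent \S1 \quad Wreath Products
\begin{enumerate}
\item[{}] [We build lf groups with a sequence of finite ``keys'', each of which
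generates the next one when a suitable further element is supplied.]
\end{enumerate}

\noindent \S2 \quad Coding Models by lf Groups
\begin{enumerate}
\item[{}] [To a model we attach an lf group with countably many named elements.
An lf amalgam of two such groups gives a joint embedding of the two models which
omits a fixed type on mixed pairs.]
\end{enumerate}

\noindent \S3 \quad Non-existence
\begin{enumerate}
\item[{}] [A regular $\lambda>\aleph_0$ with no uniform countably complete
ultrafilter gives $\lambda$ groups, no two of which can be amalgamated. We then
count embeddings.]
\end{enumerate}

\noindent \S4 \quad Existence, and Conclusions
\begin{enumerate}
\item[{}] [Ultrafilters below $\mu$ suffice for compactness at $\mu$, and hence
for a universal group.]
\end{enumerate}

\section{Introduction}

\subsection{Review}\

Let $\Klf_\lambda$ be the class of locally finite (lf) groups of cardinality
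$\lambda$. A member of this class is \emph{universal} if all the other members
embed into it. Our subject is the following question of Shelah,
\cite[0.1(2)]{Sh1098}, which is also the opening problem of \cite{Sh1175}.

\begin{question}\label{q}
Does $\Klf_{\beth_\omega}$ have a universal member? What happens at other strong
limit cardinals of cofinality $\aleph_0$ with no strongly compact cardinal below
them?
\end{question}

The question goes back to Grossberg--Shelah \cite{GrSh}. They proved that there
is no universal member in $2^{\aleph_0}$ nor, under GCH, in any cardinal of
uncountable cofinality. They also proved that there is one in each strong limit
cardinal of cofinality $\aleph_0$ above a strongly compact cardinal. By
\cite[2.17]{Sh1029} there is none in a regular $\lambda$ such that
$\sigma^+<\lambda<2^\sigma$ for some regular $\sigma$.

For $\mu$ strong limit of cofinality $\aleph_0$, the main theorem on
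universality in \cite[\S(3B)]{Sh1098}, published in \cite{Sh1175}, is
conditional. It says that the existence of a universal member of $\Klf_\mu$ is
equivalent to a weak amalgamation property, and also to the existence of a
canonical universal member, analogous to a special model. It does not decide
whether these conditions hold. As far as we know, they had not been refuted at
any such $\mu$, even consistently.

\subsection{The Results}\

We determine exactly when they hold.

\begin{theorem}\label{main}
Let $\mu>\aleph_0$ be a strong limit cardinal of cofinality $\aleph_0$. Then
(A)--(D) are equivalent, where:
\begin{enumerate}
\item[(A)] $\Klf_\mu$ has a universal member;
\item[(B)] some lf group of cardinality $<2^\mu$ contains a copy of every member
of $\Klf_\mu$;
\item[(C)] every large enough regular $\lambda<\mu$ carries a uniform countably
complete ultrafilter;
\item[(D)] there is an infinite $\kappa<\mu$ such that for every $\lambda<\mu$
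there is a fine countably complete ultrafilter on $[\lambda]^{\le\kappa}$.
\end{enumerate}
\end{theorem}

Clause (C) requires a measurable cardinal below $\mu$. So the answer for
$\beth_\omega$ is no, in ZFC. The bound in (B) is best possible, since the direct
sum of representatives of all isomorphism types in $\Klf_\mu$ has cardinality at
most $2^\mu$. When (C) fails, the theorem also settles all cardinals between
$\mu$ and $2^\mu$; the singular ones are listed as open in \cite{Sh1175}. On the
positive side, (D) weakens the hypothesis of \cite{GrSh} in two ways: the
ultrafilters need only be countably complete, and they are needed only below
$\mu$. Further consequences are collected in \ref{concl}. We do not address the
case $\aleph_1<2^{\aleph_0}$, nor the part of \cite{Sh1098} on complete groups.

The main new step is the coding theorem \ref{code}. Suppose that involutions
$x,y$ both invert an element $h$ of prime order $p$. If $xy$ has order $<p$, then
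$h$ lies in the group generated by $xh$ and $y$. In an lf amalgam of two groups
each mixed product $xy$ has some finite order, so this happens for all large $p$.
We arrange that elements $h$ obtained in this way give access to further pairs
$xh,y$, and so on. If the process never stops, we get an infinite finitely
generated subgroup. The work lies in making it stop inside each of the two groups.

Several ideas are borrowed. Deducing non-universality from failures of
amalgamation is the strategy of \cite{GrSh}. Counting embeddings by means of
indecomposability is due to Shelah \cite{Sh1098,Sh1181,Sh1175}, and \ref{anchor}
is a variant of his results. Storing many elements in one function in a wreath
product is a device of B.\,H.~Neumann and H.~Neumann \cite{NN}. The recursively
defined tree automorphisms in \ref{chain} are of the kind familiar from
\cite{Gr}. Joint embeddings are used to produce complete ultrafilters in
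\cite{BS}, and the comparison of two elementary embeddings on an $\omega$-club in
\ref{many} is a familiar set-theoretic argument. The passage from compactness to
a universal model in \ref{exist} follows the usual pattern, cf.\ \cite{GrSh}.

\subsection{Preliminaries}\

\begin{notation}
1) The unit of a group is $e$, and $\seb(A)$ is the subgroup generated by $A$.
Permutations act on the right and $g^h=h^{-1}gh$. An \emph{involution} is an
element whose square is $e$; we allow $e$ itself.

\noindent
2) An ultrafilter on $\lambda$ is \emph{uniform} if all its members have
cardinality $\lambda$. An ultrafilter on a family of subsets of $V$ is
\emph{fine} if it contains $\{s:x\in s\}$ for each $x\in V$.

\noindent
3) $S^\lambda_{\aleph_0}=\{\delta<\lambda:\cf(\delta)=\aleph_0\}$.
\end{notation}

\begin{fact}\label{basic}
1) An $r$-generated subgroup of a Cartesian product of groups of order $\le n$ is
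finite, of order bounded in terms of $r$ and $n$.

\noindent
2) An extension of an lf group by an lf group is lf.
\end{fact}

Part (1) holds because the free group of rank $r$ has only finitely many normal
subgroups of index $\le n$. For part (2) see \cite{KW}.

We quote two theorems of set theory. Neither is needed for the non-existence of a
universal member of $\Klf_{\beth_\omega}$. The first is Ketonen's theorem
\cite{Ke} in its version for countably complete ultrafilters; see
\cite[\S2.3]{Go} for the local statement and \cite[\S2]{Us} for the proof.

\begin{fact}\label{ketonen}
Assume $\aleph_0<\kappa<\mu$, where $\mu$ is a limit cardinal, and every regular
cardinal in $[\kappa,\mu)$ carries a uniform countably complete ultrafilter. Then
for every cardinal $\lambda\in[\kappa,\mu)$ there is a fine countably complete
ultrafilter on $[\lambda]^{<\kappa}$.
\end{fact}

The second is Shelah's revised GCH \cite{Sh460}.

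\begin{fact}\label{rgch}
If $\chi\ge\beth_\omega$, then for every large enough regular
$\theta<\beth_\omega$ there is $\mathscr P\subseteq[\chi]^\theta$ of cardinality
$\chi$ such that each member of $[\chi]^\theta$ is included in a union of fewer
than $\theta$ members of $\mathscr P$.
\end{fact}

\section{Wreath Products}

The aim of this section is Claim \ref{chain}. We use one form of wreath product
throughout.

\begin{definition}\label{wr}
Let $W$ be a group and $X$ a set. Let $X^+=X\cup\{o,o'\}$, where $o,o'$ are two
new points.

\noindent
1) $\Wr(W,X)=W^{X^+}\rtimes\Sym(X^+)$, where $W^{X^+}$ consists of all functions
from $X^+$ to $W$, and $\phi^\pi(x\pi)=\phi(x)$.

\noindent
2) $\Wr^-(W,X)$ is the subgroup $W^X\rtimes\Sym(X)$. Its functions have value $e$
at $o,o'$, and its permutations fix $o,o'$.

\noindent
3) The embedding $\iota:W\to\Wr(W,X)$ sends $w$ to the function with value $w$ at
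$o,o'$ and value $e$ on $X$.

\noindent
4) For $x\in X$, $T_x$ is the pair of transpositions $\{(o\ x),(o'\ x)\}$.
\end{definition}

\begin{observation}\label{obs}
1) $\iota(W)$ centralizes $\Wr^-(W,X)$.

\noindent
2) Let $\phi\in W^{X^+}$ be an involution, let $x\ne y$ be in $X$, and suppose
$\phi(y)=e$. Put $P=\seb(T_x\cup T_y)$. Then
$\iota(\phi(x))\in\seb(P\cup P^\phi)$.

\noindent
3) Let $\Gamma\subseteq\Wr(W,X)$ be generated by $\phi_l\pi_l$ ($l<r$), where
$r<\omega$, $\phi_l\in W^{X^+}$ and $\pi_l\in\Sym(X^+)$. For an orbit $O$ of
$\seb\{\pi_l:l<r\}$ let $W_O=\seb\{\phi_l(x):l<r,\ x\in O\}$. Then:
\begin{enumerate}
\item[(a)] if $\phi\pi\in\Gamma$ and $x\in O$, then $\phi(x)\in W_O$;
\item[(b)] if $n<\omega$ and $|O|,|W_O|\le n$ for all $O$, then $\Gamma$ is
finite, of order bounded in terms of $r$ and $n$.
\end{enumerate}
\end{observation}

\begin{proof}
1) Immediate.

\noindent
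2) Note that $P=\Sym\{o,o',x,y\}$. The element
$(x\ y)^\phi(x\ y)=\phi\,\phi^{(x\ y)}$ is the function with value $\phi(x)$ at
$x$ and $y$, and value $e$ elsewhere. Conjugate it by $(o\ x)(o'\ y)$.

\noindent
3) $\Gamma$ lies in $\prod_O\big((W_O)^O\rtimes\Sym(O)\big)$. Use \ref{basic}(1).
\end{proof}

We first show that one involution, together with a fixed small set $R$, can
generate a prescribed finite set of involutions.

\begin{claim}\label{store}
Let $K$ be an lf group and let $Z_j\subseteq K$ be a finite set of involutions
for each $j\in J$. There are $Q$, $R$ and $\langle a_j:j\in J\rangle$ such that:
\begin{enumerate}
\item[(a)] $Q\supseteq K$ is an lf group of cardinality $\le|K|+|J|+\aleph_0$;
\item[(b)] the $a_j$ are pairwise commuting involutions of $Q$;
\item[(c)] $R\subseteq Q$ is a set of at most four involutions, and
$|\seb(R)|\le48$;
\item[(d)] $Z_j\subseteq\seb(R\cup R^{a_j})$;
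\item[(e)] $K\cap\seb(R\cup\{a_j:j\in u\})\subseteq\seb(\bigcup_{j\in u}Z_j)$ for
every finite $u\subseteq J$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $Z_j=\{z_{j,n}:n<m_j\}$. Let $V$ be a vector space over $\mathbb F_2$ with
basis $\langle v_j:j\in J\rangle$, and let $X$ be the disjoint union of $V$ and
$J\times\omega$. We work in $\Wr(K,X)$ and identify $K$ with $\iota(K)$. Define
the following involutions.
\begin{itemize}
\item The permutation $a_j$ acts on $V$ as translation by $v_j$, exchanges
$(j,2n)$ with $(j,2n+1)$ for $n<m_j$, and fixes all other points.
\item The permutation $\rho$ exchanges $v_j$ with $(j,0)$, and $(j,2n+1)$ with
$(j,2n+2)$, for all $j\in J$ and $n<\omega$. It fixes all other points.
\item The function $\phi$ has value $z_{j,n}$ at $(j,2n)$ for $j\in J$, $n<m_j$,
and value $e$ elsewhere.
\end{itemize}
Let $R=T_0\cup\{\rho,\phi\}$, where $0$ is the zero of $V$, and let
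$Q=\seb(K\cup R\cup\{a_j:j\in J\})$.

Clause (b) is clear. The functions $\phi$ and $\phi^\rho$ have disjoint supports,
so $(\phi\rho)^4=e$. Both $\phi$ and $\rho$ centralize $\seb(T_0)$, which has
order 6. This gives (c).

The group $\seb(R\cup R^{a_j})$ is normalized by $a_j$ and $\rho$. So it includes
$T_x$ for every $x$ in the orbit of $0$ under $\seb\{a_j,\rho\}$. Applying
$a_j,\rho$ alternately to $0$ we reach $v_j,(j,0),(j,1),\dots,(j,2m_j)$. Thus (d)
follows from \ref{obs}(2) with $x=(j,2n)$ and $y=0$.

Now fix finite sets $u\subseteq J$ and $Y\subseteq K$, and apply \ref{obs}(3) to
the generators $Y\cup R\cup\{a_j:j\in u\}$. Let $V_u$ be the span of
$\{v_j:j\in u\}$. The orbits are:
\begin{itemize}
\item the set $O_*=\{o,o'\}\cup V_u\cup\{(j,n):j\in u,\ n\le2m_j\}$;
\item the other cosets of $V_u$, with $(j,0)$ added if the coset contains $v_j$
(this happens for at most one $j$);
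\item the remaining pairs $\{(j,2n+1),(j,2n+2)\}$.
\end{itemize}
The group $W_{O_*}=\seb(Y\cup\bigcup_{j\in u}Z_j)$ is finite. Any other orbit $O$
has at most $2^{|u|}+1$ points, and $\phi$ differs from $e$ on at most one of
them, so $|W_O|\le2$. Hence $Q$ is lf by \ref{obs}(3)(b), and (a) follows. For
(e), take $Y=\emptyset$ and use \ref{obs}(3)(a) at the point $o$.
\end{proof}

In the next claim, think of $S_i$ as the $i$-th key. With $a_j$ it gives access
to $Z_{j,i}$, and with any member of $D$ it gives the next key.

\begin{claim}\label{chain}
If (A) holds, then there are $G,f_i,a_j,c_t,k_{i,t}$ (for $i<\omega$, $j\in J$,
$t<6$) as in (B), where:
\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(a)] $K$ is an lf group and $D\subseteq K\setminus\{e\}$;
\item[(b)] $Z_{j,i}\subseteq K$ is a finite set of involutions, for $j\in J$ and
$i<\omega$;
\item[(c)] for each finite $u\subseteq J$ there are infinitely many $i$ such that
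$D\cap\seb(\bigcup_{j\in u}Z_{j,i})=\emptyset$;
\end{enumerate}
\item[(B)]
\begin{enumerate}
\item[(a)] $G$ is an lf group of cardinality $\le|K|+|J|+\aleph_0$, and each
$f_i$ embeds $K$ into $G$;
\item[(b)] $a_j,c_t,k_{i,t}$ are involutions of $G$; we write $C=\{c_t:t<6\}$ and
$S_i=\{k_{i,t}:t<6\}$;
\item[(c)] $\bigcup_iS_i$ is infinite;
\item[(d)] $f_i(Z_{j,i})\subseteq\seb(S_i\cup\{a_j\})$;
\item[(e)] $S_{i+1}\subseteq\seb(S_i\cup C\cup\{f_i(d)\})$ for every $d\in D$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Stage A}: The construction.

For each $i$ apply \ref{store} to $K$ and $\langle Z_{j,i}:j\in J\rangle$,
getting $Q_i$, $R_i$ and $a_{j,i}$. From now on $Q_i$ is regarded as an abstract
group. Let $X_i$ be its set of elements, and identify $Q_i$ with a subgroup of
$\Sym(X_i)$ by right multiplication. Let
\[
\Sigma_i=R_i\cup T_e\subseteq\Sym(X_i^+),
\]
where $T_e$ refers to the point $e\in X_i$. List $\Sigma_i$ as
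$\langle\sigma_{i,t}:t<6\rangle$, allowing repetitions. The orbits of
$\seb(\Sigma_i)$ have at most 50 points, so by \ref{basic}(1):
\begin{enumerate}
\item[$(*)_1$] the groups $\seb(\Sigma_i)$ are finite, of order bounded
independently of $i$.
\end{enumerate}

Let $W_i$ be the automorphism group of the rooted tree of finite sequences
$(x_i,\dots,x_{n-1})$, where $n\ge i$ and $x_l\in X_l^+$. We have
$W_i=\Wr(W_{i+1},X_i)$, where $\phi\pi$ sends $(x)^\frown\nu$ to
$(x\pi)^\frown(\nu\phi(x))$. Let $\iota_i:W_{i+1}\to W_i$ be the embedding from
\ref{wr}(3), and let $W_i^-=\Wr^-(W_{i+1},X_i)$. Thus
$K\subseteq Q_i\subseteq W_i^-$. Put
\[
f_i=\iota_0\circ\dots\circ\iota_{i-1}:W_i\to W_0.
\]

For $\bar g=\langle g_n:n<\omega\rangle\in\prod_nW_n^-$ define
$\bar g^{[i]}\in W_i$ as follows. It fixes the sequences all of whose entries are
in $\{o,o'\}$. Any other sequence is $\nu^\frown\nu'$, where $\nu$ has some length
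$l$ and entries in $\{o,o'\}$, and $\nu'$ starts with a member of $X_{i+l}$. It
is sent to $\nu^\frown(\nu'g_{i+l})$. Then:
\begin{enumerate}
\item[$(*)_2$] $\bar g\mapsto\bar g^{[i]}$ is a homomorphism, and
$\bar g^{[i]}=\iota_i(\bar g^{[i+1]})\,g_i$.
\end{enumerate}
By $(*)_2$, \ref{obs}(1) and induction on $i$:
\begin{enumerate}
\item[$(*)_3$] $f_i(w)^{\bar g^{[0]}}=f_i(w^{\bar g^{[i]}})$ for $w\in W_i$.
\end{enumerate}

Let $\psi_{n,t}\in W_n^-$ be the function with value $\sigma_{n+1,t}$ on
$D\subseteq X_n$ and value $e$ elsewhere. Define the involutions
\[
a_j^{[i]}=\langle a_{j,n}:n<\omega\rangle^{[i]},\qquad
c_t^{[i]}=\langle\psi_{n,t}:n<\omega\rangle^{[i]}.
\]
Let $a_j=a_j^{[0]}$, $c_t=c_t^{[0]}$ and $k_{i,t}=f_i(\sigma_{i,t})$. Let $G$ be
the subgroup of $W_0$ generated by these elements and by $\bigcup_if_i(K)$.
\medskip

\noindent
\underline{Stage B}: Clauses (B)(b)--(e).

Clause (b) is clear. The element $f_i((o\ e))\in S_i$ fixes all sequences of
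length $i$ and moves some of length $i+1$. This gives (c).

By $(*)_2$ and \ref{obs}(1), conjugation by $a_j^{[i]}$ agrees on $Q_i$ with
conjugation by $a_{j,i}$. So $f_i(R_i)^{a_j}=f_i(R_i^{a_{j,i}})$ by $(*)_3$, and
(d) follows from \ref{store}(d).

For (e), let $d\in D$ and work in $W_i$. As $T_d=(T_e)^d$, the group
$P=\seb(T_e\cup T_d)$ is included in $\seb(\Sigma_i\cup\{d\})$. By $(*)_2$ the
involution $c_t^{[i]}$ is a function on $X_i^+$, with value $\sigma_{i+1,t}$ at
the point $d$ and trivial value at the point $e$. By \ref{obs}(2),
\[
\iota_i(\sigma_{i+1,t})\in\seb\big(P\cup P^{c_t^{[i]}}\big).
\]
Applying $f_i$ and $(*)_3$ we get $k_{i+1,t}\in\seb(f_i(P)\cup f_i(P)^{c_t})$, as
required.
\medskip

\noindent
\underline{Stage C}: $G$ is locally finite.

Fix finite sets $u\subseteq J$ and $Y\subseteq K$. Put
$A_i=\{a_j^{[i]}:j\in u\}\cup\{c_t^{[i]}:t<6\}$.
\begin{enumerate}
\item[$(*)_4$] Each $\seb(A_i)$ is finite.
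\end{enumerate}
To see this, apply \ref{obs}(3) to the subgroup of $W_n^-$ generated by the
$a_{j,n}$ ($j\in u$) and the $\psi_{n,t}$. The orbits have at most $2^{|u|}$
points, and each $W_O$ is included in $\seb(\Sigma_{n+1})$. By $(*)_1$ the order
of this subgroup is bounded independently of $n$. Now use \ref{basic}(1) in
$\prod_nW_n^-$, and $(*)_2$.

Let $m$ be any number such that $D\cap\seb(\bigcup_{j\in u}Z_{j,m})=\emptyset$.
\begin{enumerate}
\item[$(*)_5$] The subgroup $B_m=\seb(A_m\cup\Sigma_m)$ of $W_m$ is finite.
\end{enumerate}
Indeed, $F=\seb(R_m\cup\{a_{j,m}:j\in u\})$ is a finite subgroup of $Q_m$, and
$F\cap D=\emptyset$ by \ref{store}(e). Apply \ref{obs}(3) to the generators
$A_m\cup\Sigma_m$, using $(*)_2$. The orbits are $F\cup\{o,o'\}$ and the cosets
$qF\ne F$. On the first orbit all $\psi_{m,t}$ are trivial, so there
$W_O=\seb(A_{m+1})$. For the other orbits $W_O\subseteq\seb(\Sigma_{m+1})$. Both
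groups are finite, so $(*)_5$ holds.

By downward induction on $i<m$ define
\[
B_i=\seb\big(A_i\cup\Sigma_i\cup Y\cup\iota_i(B_{i+1})\big)\subseteq W_i.
\]
\begin{enumerate}
\item[$(*)_6$] Each $B_i$ is finite.
\end{enumerate}
Assume $B_{i+1}$ is finite. This time the orbits are $F'\cup\{o,o'\}$ and the
other left cosets of the finite group
$F'=\seb(R_i\cup Y\cup\{a_{j,i}:j\in u\})\subseteq Q_i$. Every $W_O$ is included
in $B_{i+1}$, because $A_{i+1}\cup\Sigma_{i+1}\subseteq B_{i+1}$. So \ref{obs}(3)
applies again.

The finite group $B_0$ includes $\{a_j:j\in u\}$, $C$, and $S_i\cup f_i(Y)$ for
all $i<m$. By (A)(c), $m$ can be taken arbitrarily large. So any finitely many of
the generators of $G$ generate a finite group. The bound on $|G|$ is clear.
\end{proof}

\section{Coding Models by lf Groups}

In this section $\tau$ is a fixed countable vocabulary containing binary
predicates $E_n$ for $n<\omega$. Formulas are first order.

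\begin{definition}\label{graded}
1) A $\tau$-model $M$ is \emph{graded} if it is infinite and
$\langle E_n^M:n<\omega\rangle$ is $\subseteq$-increasing with union $M\times M$.

\noindent
2) Graded models $M_0,M_1$ are \emph{linked} if there are a $\tau$-model $N$ and
elementary embeddings $g_\ell:M_\ell\to N$ such that
$(g_0(a),g_1(b))\in\bigcup_nE_n^N$ for all $a\in M_0$ and $b\in M_1$.

\noindent
3) A \emph{marked group} is a pair $(G,\bar z)$, where $G$ is an lf group and
$\bar z$ is an $\omega$-sequence of involutions of $G$.

\noindent
4) Marked groups $(G_0,\bar z_0)$ and $(G_1,\bar z_1)$ are \emph{compatible} if
$G_0,G_1$ can be embedded into one lf group so that the sequences
$\bar z_0,\bar z_1$ have the same image.
\end{definition}

\begin{theorem}\label{code}
We can assign to each graded model $M$ a marked group $(G_M,\bar z_M)$ such that:
\begin{enumerate}
\item[(a)] $|G_M|\le\|M\|^{\aleph_0}$;
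\item[(b)] if $(G_{M_0},\bar z_{M_0})$ and $(G_{M_1},\bar z_{M_1})$ are
compatible, then $M_0,M_1$ are linked.
\end{enumerate}
\end{theorem}

The proof needs two preparations. For each $n<\omega$ fix an odd prime $p_n>n$.

\begin{claim}\label{dih}
Let $F:I\times I\to\omega$. There are an lf group $L$ of cardinality
$\le|I|+\aleph_0$, involutions $x_v,y_v\in L$ for $v\in I$, and elements
$h_n\in L$ of order $p_n$, such that:
\begin{enumerate}
\item[(a)] conjugation by any $x_v$ or $y_v$ inverts every $h_n$;
\item[(b)] if $I_0,I_1\subseteq I$ are finite and $F>n$ on $I_0\times I_1$, then
\[
h_n\notin\seb(\{x_vh_n:v\in I_0\}\cup\{y_v:v\in I_1\}).
\]
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Delta_n$ be the dihedral group with generators $\mathsf x,\mathsf y$ and
defining relations $\mathsf x^2=\mathsf y^2=(\mathsf{xy})^{p_n}=e$. Let $\Lambda$
be the set of triples $(n,I_0,I_1)$ satisfying the hypothesis of (b); empty
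$I_\ell$ are allowed. We define $x_v,y_v$ in
\[
\{\pm1\}\times\prod_{(n,I_0,I_1)\in\Lambda}\Delta_n.
\]
Both have first coordinate $-1$. At $(n,I_0,I_1)$, the coordinate of $x_v$ is
$\mathsf x$ if $v\in I_0$ and $e$ otherwise, and the coordinate of $y_v$ is
$\mathsf y$ if $v\in I_1$ and $e$ otherwise. Let $L'$ be the group they generate.

Let $I'\subseteq I$ be finite and let $n_*$ bound $F$ on $I'\times I'$. If
$(n,I_0,I_1)\in\Lambda$ and $n\ge n_*$, then $I'$ cannot meet both $I_0$ and
$I_1$. So the projection of $\seb\{x_v,y_v:v\in I'\}$ to this coordinate has
order $\le2$. The other factors have bounded order. By \ref{basic}(1), $L'$ is lf.

Let $H$ be the direct sum of cyclic groups $\seb\{h_n\}$ of order $p_n$. Let
$L=H\rtimes L'$, where an element with first coordinate $\varepsilon$ acts by
$h\mapsto h^\varepsilon$. Then $L$ is lf and (a) holds.

Suppose (b) fails for $(n,I_0,I_1)$, so $h_n$ is the value of a word in the
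displayed generators. Let $w(\mathsf x,\mathsf y)$ be the word obtained from it
by writing $\mathsf x$ for each $x_vh_n$ and $\mathsf y$ for each $y_v$.
Projecting to $L'$ and then to the coordinate $(n,I_0,I_1)$, we see that
$w(\mathsf x,\mathsf y)=e$ in $\Delta_n$. Next consider the natural homomorphism
from $L$ to $\seb\{h_n\}\rtimes\{\pm1\}$, and write $r$ for the generator of
$\{\pm1\}$. It sends $x_vh_n$ to $rh_n$ and $y_v$ to $r$, so $w(rh_n,r)=h_n$. But
$rh_n,r$ satisfy the defining relations of $\Delta_n$, so $w(rh_n,r)=e$. This is
a contradiction.
\end{proof}

\begin{definition}\label{test}
1) For $\bar a=\langle a_k:k<m\rangle$ and $s\subseteq m$ let
$\bar a[s]=\{a_k:k\in s\}$.

\noindent
2) A \emph{test} is a tuple $\gamma=(m,\varphi_0,\varphi_1,\bn)$, where
$m<\omega$, $\varphi_0,\varphi_1$ are $\tau$-formulas in $m$ variables, and
$\bn:\mathscr P(m)\times\mathscr P(m)\to\omega$.

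\noindent
3) It is an \emph{$i$-test} if the following holds. Whenever $N$ is a
$\tau$-model and $\bar a^l_\ell\in{}^mN$ satisfies $\varphi_\ell$ for $\ell<2$
and $l\le i$, there is $s=(s_0,s_1)\in\mathscr P(m)\times\mathscr P(m)$ such that
\[
\bar a_0^l[s_0]\times\bar a_1^l[s_1]\nsubseteq E^N_{\bn(s)}
\quad\text{for every }l\le i.
\]
\end{definition}

There are only countably many tests, and being an $i$-test does not depend on any
particular model.

\begin{claim}\label{findtest}
Assume $M_0,M_1$ are graded and not linked, $i<\omega$, and
$F^*:[M_0]^{<\aleph_0}\times[M_1]^{<\aleph_0}\to\omega$. Then there are an
$i$-test $(m,\varphi_0,\varphi_1,\bn)$ and $\bar a_\ell\in{}^m(M_\ell)$ satisfying
$\varphi_\ell$ in $M_\ell$, for $\ell<2$, such that
\[
\bn(s_0,s_1)=F^*(\bar a_0[s_0],\bar a_1[s_1])
\quad\text{for all }s_0,s_1\subseteq m.
\]
\end{claim}

\begin{proof}
Take distinct new constants $\mathsf c^l_{\ell,a}$ for $l\le i$, $\ell<2$ and
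$a\in M_\ell$. Let the theory $T$ contain, for each $l\le i$ and $\ell<2$, the
elementary diagram of $M_\ell$ written with the constants $\mathsf c^l_{\ell,a}$.
Let it also contain, for all finite non-empty $v_0\subseteq M_0$ and
$v_1\subseteq M_1$, the sentence
\[
\vartheta_{v_0,v_1}:\qquad\bigvee_{l\le i}\ \bigwedge_{a\in v_0,\ b\in v_1}
E_{F^*(v_0,v_1)}(\mathsf c^l_{0,a},\mathsf c^l_{1,b}).
\]

Suppose $N$ is a model of $T$. For each $l\le i$ the constants with upper index
$l$ give elementary embeddings of $M_0,M_1$ into $N$. As the models are not
linked, there are $a_l\in M_0$ and $b_l\in M_1$ such that
$(\mathsf c^l_{0,a_l},\mathsf c^l_{1,b_l})$ lies in no $E_n^N$. Then
$\vartheta_{v_0,v_1}$ fails for $v_0=\{a_l:l\le i\}$ and $v_1=\{b_l:l\le i\}$.

So some finite $T'\subseteq T$ has no model. Choose sequences $\bar a_\ell$ from
$M_\ell$, without repetitions and of a common length $m$, which contain all
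elements named in $T'$. Let $\varphi_\ell(\bar a_\ell)$ be the conjunction of the
statements of the elementary diagram of $M_\ell$ that occur in $T'$ with some
upper index. Define $\bn$ by the required equation. A counterexample to
\ref{test}(3) would give a model of $T'$, so we have an $i$-test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{code}]
\underline{Stage A}: The data.

Let $M$ be graded. Apply \ref{dih} to
\[
I=[M]^{<\aleph_0},\qquad F(v_0,v_1)=\min\{n:v_0\times v_1\subseteq E_n^M\},
\]
getting $L,x_v,y_v,h_n$. Let $\Omega$ consist of a point $*$ and of all pairs
$(\gamma,s)$, where $\gamma=(m,\varphi_0,\varphi_1,\bn)$ is a test and
$s\in\mathscr P(m)\times\mathscr P(m)$. So $\Omega$ is countable and does not
depend on $M$.

Let $K$ be the semidirect product of $\bigoplus_{\xi\in\Omega}L$ with the group
of finitary permutations of $\Omega$. It is lf. For $g\in L$ let $g[\xi]$ be the
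copy of $g$ in the $\xi$-th summand. For $\xi\ne*$ let $r_\xi\in K$ be the
transposition of $*$ and $\xi$, so that $g[\xi]=g[*]^{r_\xi}$. For a test
$\gamma=(m,\varphi_0,\varphi_1,\bn)$ put
\[
d_\gamma=\prod_sh_{\bn(s)}[\gamma,s],
\]
where $s=(s_0,s_1)$ ranges over $\mathscr P(m)\times\mathscr P(m)$. Let
$D=\{d_\gamma:\gamma\text{ a test}\}\subseteq K\setminus\{e\}$.

Let $J$ be the set of pairs $j=(\ell,\langle(\gamma_i,\bar a_i):i<\omega\rangle)$
such that $\ell<2$ and, for each $i$, $\gamma_i$ is an $i$-test and $\bar a_i$
satisfies in $M$ the formula $\varphi_\ell$ of $\gamma_i$. We call $\ell$ the
\emph{side} of $j$. Clearly $|J|\le\|M\|^{\aleph_0}$. If the $i$-th entry of $j$
is $(\gamma,\bar a)$, where $\gamma=(m,\varphi_0,\varphi_1,\bn)$, let
\[
Z_{j,i}=
\begin{cases}
\{(x_{\bar a[s_0]}h_{\bn(s)})[\gamma,s]:s\in\mathscr P(m)\times\mathscr P(m)\}
&\text{if $j$ has side }0,\\
\{y_{\bar a[s_1]}[\gamma,s]:s\in\mathscr P(m)\times\mathscr P(m)\}
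&\text{if $j$ has side }1.
\end{cases}
\]
By \ref{dih}(a) this is a finite set of involutions.
\medskip

\noindent
\underline{Stage B}: The marked group.

We verify \ref{chain}(A)(c). Let $u\subseteq J$ be finite, let $i\ge|u|^2$, and
let $\gamma=(m,\varphi_0,\varphi_1,\bn)$ be any test. Let $A_\ell$ be the set of
$\bar a$ such that $(\gamma,\bar a)$ is the $i$-th entry of some $j\in u$ of side
$\ell$. There is $s$ such that
\[
F(\bar a_0[s_0],\bar a_1[s_1])>\bn(s)
\quad\text{for all }(\bar a_0,\bar a_1)\in A_0\times A_1.
\]
Indeed, if $A_0\times A_1=\emptyset$, any $s$ will do. Otherwise $\gamma$ is an
$i$-test and $|A_0\times A_1|\le i$, so we can use \ref{test}(3) with $N=M$,
listing the pairs with repetitions.

Put $n=\bn(s)$ and $I_\ell=\{\bar a[s_\ell]:\bar a\in A_\ell\}$. The projection of
$\bigoplus_\xi L$ to the summand $(\gamma,s)$ sends $d_\gamma$ to $h_n$. It sends
$\seb(\bigcup_{j\in u}Z_{j,i})$ into the group displayed in \ref{dih}(b). Hence
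$d_\gamma\notin\seb(\bigcup_{j\in u}Z_{j,i})$, as required.

So \ref{chain} gives $G_M=G$ and $f_i,a_j,c_t,k_{i,t}$, and clause (a) of the
theorem holds. Let $\bar z_M$ list the involutions
\[
c_t,\quad k_{i,t},\quad f_i(r_\xi),\quad f_i(y_\emptyset[*]),\quad
f_i((y_\emptyset h_n)[*])
\]
for $t<6$, $i,n<\omega$ and $\xi\in\Omega\setminus\{*\}$, using an enumeration of
the indices which does not depend on $M$.
\medskip

\noindent
\underline{Stage C}: Clause (b).

Suppose that $G_{M_0},G_{M_1}$ are subgroups of an lf group $U$, that
$\bar z_{M_0}=\bar z_{M_1}$, and that $M_0,M_1$ are not linked. An upper index
$\ell$ will indicate objects constructed from $M_\ell$. The sets $C$ and $S_i$
are the same for both models, and so are the elements $f_i(r_\xi)$ and
$f_i(h_n[*])$. Hence so are all $f_i(h_n[\xi])$ and $f_i(d_\gamma)$.

For finite $v_\ell\subseteq M_\ell$ let $F_i^*(v_0,v_1)$ be the order in $U$ of
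\[
f_i^0(x_{v_0}[*])\,f_i^1(y_{v_1}[*]).
\]
Conjugating by $f_i(r_\xi)$ shows that this order is unchanged if $*$ is replaced
by $\xi$ in both factors.

For each $i$ apply \ref{findtest} to $F_i^*$, getting an $i$-test $\gamma_i$ and
sequences $\bar a_{0,i},\bar a_{1,i}$. For $\ell<2$ let
$j(\ell)=(\ell,\langle(\gamma_i,\bar a_{\ell,i}):i<\omega\rangle)\in J^\ell$.
Consider the finitely generated group
\[
B=\seb\big(C\cup S_0\cup\{a^0_{j(0)},a^1_{j(1)}\}\big)\subseteq U.
\]
We show by induction that $S_i\subseteq B$ for all $i$. By \ref{chain}(B)(c) this
contradicts the local finiteness of $U$.

Assume $S_i\subseteq B$. Write $\gamma_i=(m,\varphi_0,\varphi_1,\bn)$ and fix
$s\in\mathscr P(m)\times\mathscr P(m)$. Put $\xi=(\gamma_i,s)$, $n=\bn(s)$,
$v_\ell=\bar a_{\ell,i}[s_\ell]$ and
\[
x=f_i^0(x_{v_0}[\xi]),\qquad y=f_i^1(y_{v_1}[\xi]),\qquad h=f_i(h_n[\xi]).
\]
By \ref{chain}(B)(d), applied in each of the two groups, $xh\in B$ and $y\in B$.
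The order of $xy$ is $F_i^*(v_0,v_1)=n$, so $1\le n<p_n$. Both $x$ and $y$ invert
$h$, so $xy$ commutes with $h$, and
\[
(xh\cdot y)^n=(xy\,h^{-1})^n=h^{-n}.
\]
As $h$ has prime order $p_n$, we get $h\in B$. This holds for every $s$, so
$f_i(d_{\gamma_i})\in B$. By \ref{chain}(B)(e), $S_{i+1}\subseteq B$.
\end{proof}

\section{Non-existence}

\subsection{Many Incompatible Groups}\

\begin{claim}\label{many}
Assume $\lambda>\aleph_0$ is regular and carries no uniform countably complete
ultrafilter. Then there are $\lambda$ pairwise incompatible marked groups, each
of cardinality $\le2^\lambda$.
\end{claim}

\begin{proof}
Let $\mathscr H(\lambda^+)$ be the family of sets of hereditary cardinality
$\le\lambda$. For $S\subseteq\lambda$ let
\[
M_S=(\mathscr H(\lambda^+),\in,\lambda,S,E_n)_{n<\omega}.
\]
Here $\lambda$ and $S$ interpret two individual constants. The relation $E_n$
holds of all pairs except the pairs $(\alpha,y)$ and $(y,\alpha)$ with
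$\alpha<\lambda$, $y:\lambda\to\omega$ and $y(\alpha)>n$. So $M_S$ is graded, has
cardinality $2^\lambda$, and each $E_n$ is symmetric.

The set $S^\lambda_{\aleph_0}$ can be divided into $\lambda$ stationary sets. By
\ref{code} it therefore suffices to show that $M_{S_0},M_{S_1}$ are not linked
when $S_0,S_1\subseteq S^\lambda_{\aleph_0}$ are disjoint and stationary. Suppose
that $N,g_0,g_1$ witness that they are linked. Then $g_0(\lambda)=g_1(\lambda)$
and $g_0(S_0)=g_1(S_1)$. Write $<$ for the linear order which $\in^N$ induces on
the $N$-members of $g_0(\lambda)$. For $\ell<2$ and $\alpha<\lambda$ let
\[
\mathscr D_{\ell,\alpha}=\{A\subseteq\lambda:
N\models g_\ell(\alpha)\in g_{1-\ell}(A)\}.
\]
By elementarity this is an ultrafilter on $\lambda$.
\begin{enumerate}
\item[$(*)_1$] $\mathscr D_{\ell,\alpha}$ is countably complete.
\end{enumerate}
Indeed, let $y:\lambda\to\omega$. For some $n$ we have
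$(g_\ell(\alpha),g_{1-\ell}(y))\in E_n^N$. Put
$A=\{\beta<\lambda:y(\beta)\le n\}$. The model $M_{S_{1-\ell}}$ satisfies
$(\forall\beta\in\lambda)(E_n(\beta,y)\to\beta\in A)$, so
$A\in\mathscr D_{\ell,\alpha}$. Hence $y$ is constant on a member of the
ultrafilter, which proves $(*)_1$.

By our assumption these ultrafilters are not uniform. As $\lambda$ is regular,
for each $\alpha<\lambda$ some ordinal $\beta(\alpha)<\lambda$ belongs to
$\mathscr D_{0,\alpha}\cap\mathscr D_{1,\alpha}$. That is:
\begin{enumerate}
\item[$(*)_2$] $g_0(\alpha)<g_1(\beta(\alpha))$ and
$g_1(\alpha)<g_0(\beta(\alpha))$.
\end{enumerate}
Choose $\delta\in S_0$ such that $\beta(\alpha)<\delta$ for all $\alpha<\delta$.

Suppose $g_\ell(\delta)<g_{1-\ell}(\delta)$ for some $\ell$. Then
$\delta\in\mathscr D_{\ell,\delta}$. Since $\cf(\delta)=\aleph_0$, by $(*)_1$ some
$\alpha<\delta$ belongs to $\mathscr D_{\ell,\delta}$. Using $(*)_2$ we get
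\[
g_\ell(\delta)<g_{1-\ell}(\alpha)<g_\ell(\beta(\alpha))<g_\ell(\delta),
\]
which is impossible. So $g_0(\delta)=g_1(\delta)$. As $\delta\in S_0$ and
$g_0(S_0)=g_1(S_1)$, it follows that $\delta\in S_1$, a contradiction.
\end{proof}

\subsection{Counting Embeddings}\

For $\mu$ as in \ref{main}, a group of cardinality $\mu$ has $2^\mu$ countable
sequences. So we have to restrict the possible images of the marking.

\begin{claim}\label{anchor}
Let $(G,\bar z)$ be a marked group and let $\theta>\aleph_0$ be regular. There are
an lf group $G^*\supseteq G$ of cardinality $\le|G|+\theta$ and a set
$A\subseteq G^*$ of cardinality $\theta$ such that:
\begin{enumerate}
\item[$\oplus$] if $A$ is covered by a family of fewer than $\theta$ subsets of
$G^*$, then some finitely many of them generate a subgroup containing every $z_n$.
\end{enumerate}
\end{claim}

\begin{proof}
Apply \ref{store} to $G$ and the sets $Z_n=\{z_0,\dots,z_n\}$, $n<\omega$. We get
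an lf group $Q\supseteq G$, a finite $R\subseteq Q$, and commuting involutions
$b_n$ with $Z_n\subseteq\seb(R\cup\{b_n\})$.

Work in $\Wr(Q,\theta)$ and identify $Q$ with $\iota(Q)$. For
$\delta\in S^\theta_{\aleph_0}$ choose a cofinal $C_\delta\subseteq\delta$ of
order type $\omega$. Let $\phi_\delta$ be the function with value
$b_{|C_\delta\cap\alpha|}$ at $\alpha$ when $0<\alpha<\delta$, and value $e$
elsewhere. Let
\[
A_\delta=R\cup T_0\cup T_\delta\cup\{\phi_\delta\},\qquad
A=\bigcup_\delta A_\delta,\qquad G^*=\seb(Q\cup A).
\]

Apply \ref{obs}(3) to any $r<\omega$ members of $Q\cup A$. Every orbit $O$ and
every $W_O$ is finite. All but finitely many orbits are singletons
$\{\alpha\}\subseteq\theta$, and for these $W_O$ is generated by at most $r$
commuting involutions. So $G^*$ is lf.

Given a family as in $\oplus$, each $A_\delta$ is covered by a finite subfamily.
There are fewer than $\theta$ finite subfamilies, so one of them covers
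$A_\delta$ for all $\delta$ in a stationary set $S$. Let $B$ be the subgroup it
generates, and choose $\delta\in S$ with $\delta=\sup(S\cap\delta)$. For
$\alpha\in S\cap\delta$ we have $T_0\cup T_\alpha\cup\{\phi_\delta\}\subseteq B$,
so $b_{|C_\delta\cap\alpha|}\in B$ by \ref{obs}(2). Thus $b_n\in B$ for infinitely
many $n$. As $R\subseteq B$, every $z_n$ is in $B$.
\end{proof}

\begin{claim}\label{nonexist}
In Theorem \ref{main}, (B) implies (C).
\end{claim}

\begin{proof}
Suppose (C) fails. Choose an increasing sequence
$\langle\lambda_n:n<\omega\rangle$ with limit $\mu$ of cardinals as in \ref{many}.
For each $n$ let $(G_{n,\alpha},\bar z_{n,\alpha})$, $\alpha<\lambda_n$, be
pairwise incompatible marked groups of cardinality $\le2^{\lambda_n}<\mu$.

For $\eta\in\prod_n\lambda_n$ let $G_\eta=\bigoplus_nG_{n,\eta(n)}$. Let
$\bar z_\eta$ list the entries of the sequences $\bar z_{n,\eta(n)}$, using a
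fixed bijection between $\omega$ and $\omega\times\omega$. If
$\eta(n)\ne\eta'(n)$, then the $n$-th summands show that $(G_\eta,\bar z_\eta)$
and $(G_{\eta'},\bar z_{\eta'})$ are incompatible. So we have
$|\prod_n\lambda_n|=\mu^{\aleph_0}=2^\mu$ pairwise incompatible marked groups of
cardinality $\le\mu$.

Let $U$ witness (B) and let $\chi=|U|$, so $\mu\le\chi<2^\mu$. There are a regular
$\theta\in(\aleph_0,\mu)$ and a family $\mathscr P$ such that:
\begin{enumerate}
\item[$(*)$] $\mathscr P\subseteq[U]^{<\mu}$, $|\mathscr P|\le\chi$, and every
member of $[U]^\theta$ is covered by fewer than $\theta$ members of $\mathscr P$.
\end{enumerate}
If $\chi=\mu$, take $\theta=\aleph_1$ and a partition of $U$ into countably many
sets of cardinality $<\mu$. In general use \ref{rgch}, noting that
$\mu\ge\beth_\omega$.

Let $\mathscr Z$ be the set of $\omega$-sequences whose range lies in a subgroup
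generated by finitely many members of $\mathscr P$. Each such subgroup has
cardinality $<\mu$, and $\mu$ is a strong limit, so $|\mathscr Z|\le\chi$.

Let $G_\eta^*$ be given by \ref{anchor} for $(G_\eta,\bar z_\eta)$ and $\theta$.
It is a subgroup of a member of $\Klf_\mu$, so it has an embedding $g_\eta$ into
$U$. By $(*)$ and $\oplus$ we have $g_\eta(\bar z_\eta)\in\mathscr Z$. Since
$\chi<2^\mu$, there are $\eta\ne\eta'$ with
$g_\eta(\bar z_\eta)=g_{\eta'}(\bar z_{\eta'})$. This contradicts incompatibility.
\end{proof}

\section{Existence, and Conclusions}

\subsection{Compactness at $\mu$}\

\begin{hypothesis}
In this subsection $\mu$ is as in \ref{main}, $\kappa$ witnesses \ref{main}(D),
and $\chi=2^\kappa<\mu$.
\end{hypothesis}

We have no ultrafilter for $\mu$ itself. The next claim takes its place.

\begin{claim}\label{compact}
Let $|V|\le\mu$, and let $v_t:t\to\omega$ be given for each $t\in[V]^{\le\chi}$.
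Then there is $v:V\to\omega$ each of whose finite restrictions is a restriction
of some $v_t$.
\end{claim}

\begin{proof}
Call a partial function from $V$ to $\omega$ \emph{legal} if each of its finite
restrictions is a restriction of some $v_t$. Call a family of legal functions
\emph{rich} if, for each member $v$ and each $s\in[V]^{\le\kappa}$, some member
extends $v$ and is defined on all of $s$. The union $\mathscr R$ of all rich
families is rich.
\begin{enumerate}
\item[$(*)_1$] $\mathscr R\ne\emptyset$.
\end{enumerate}
Consider the family of those $v$ for which $\{t:v\subseteq v_t\}$ is cofinal in
$([V]^{\le\chi},\subseteq)$. It contains the empty function, and its members are
legal. Suppose that $v,s$ witness that it is not rich. Then for each
$w:s\to\omega$ there is $t_w\in[V]^{\le\chi}$ such that $v\cup w\subseteq v_t$
holds for no $t\supseteq t_w$. There are at most $\chi$ functions $w$. So some $t$
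includes $s$ and all the $t_w$, and satisfies $v\subseteq v_t$. Now
$w=v_t\rest s$ gives a contradiction.

For a countably complete ultrafilter $\mathscr D$ on a set $P$ and partial
functions $w_p$ ($p\in P$), let $\lim_{\mathscr D}w_p$ be the partial function
consisting of the pairs $(x,n)$ such that $\{p:w_p(x)=n\}\in\mathscr D$.
\begin{enumerate}
\item[$(*)_2$] If all $w_p$ are in $\mathscr R$, then so is
$\lim_{\mathscr D}w_p$.
\end{enumerate}
It suffices to see that the family of all $\mathscr D$-limits of members of
$\mathscr R$ is rich. A finite restriction of $\lim_{\mathscr D}w_p$ is a
restriction of some $w_p$, so the limit is legal. Given $s$, extend each $w_p$ to
some $w'_p\in\mathscr R$ defined on $s$. Then $\lim_{\mathscr D}w'_p$ extends
$\lim_{\mathscr D}w_p$, and by countable completeness it is defined on $s$.
\begin{enumerate}
\item[$(*)_3$] If $v\in\mathscr R$ and $V'\in[V]^{<\mu}$, then some member of
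$\mathscr R$ extends $v$ and is defined on $V'$.
\end{enumerate}
Let $\mathscr D$ be a fine countably complete ultrafilter on $[V']^{\le\kappa}$.
For each $s\in[V']^{\le\kappa}$ choose $w_s\in\mathscr R$ extending $v$ and
defined on $s$. Then $\lim_{\mathscr D}w_s$ is as required.

Finally, $V$ is a union of countably many sets of cardinality $<\mu$. Apply
$(*)_3$ to them in turn. The union of the resulting chain is a legal function
with domain $V$.
\end{proof}

\begin{definition}
Let $\bar a$ be a sequence of elements of an lf group $G$.

\noindent
1) $\etp(\bar a,G)$ is the set of quantifier free types of the sequences
$\bar a^\frown\bar b$, for $\bar b\in{}^\chi G$.

\noindent
2) $\bar a$ is \emph{closed} in $G$ if $\etp(\bar a,G')=\etp(\bar a,G)$ for every
lf group $G'\supseteq G$. In this case it is closed in every such $G'$ as well.
\end{definition}

\begin{claim}\label{amalg}
Assume $G_0,G_1\in\Klf_{\le\mu}$, $\bar a_\ell\in{}^\alpha(G_\ell)$ and
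$\etp(\bar a_0,G_0)\subseteq\etp(\bar a_1,G_1)$. Then there are
$G_2\in\Klf_{\le\mu}$ extending $G_1$ and an embedding of $G_0$ into $G_2$ sending
$\bar a_0$ to $\bar a_1$.
\end{claim}

\begin{proof}
Let $H=G_0*G_1$ be the free product, and let $V$ be the disjoint union of $H$ and
$[H]^{<\aleph_0}$. For $t\in[V]^{\le\chi}$ choose a subgroup $G^t\subseteq G_0$,
generated by $\bar a_0$ and at most $\chi$ further elements, such that $G^t*G_1$
contains all the elements and all the finite subsets of $H$ that occur in $t$. By
assumption $G^t$ embeds into $G_1$ with $\bar a_0$ going to $\bar a_1$. Together
with the identity on $G_1$ this gives a homomorphism $\pi_t:G^t*G_1\to G_1$ which
is one-to-one on each factor.

For an element $w\in t$, let $v_t(w)$ be $0$ if $\pi_t(w)=e$ and $1$ otherwise.
For a finite set $A\in t$, let $v_t(A)$ be the order of the finite group
$\pi_t(\seb(A))$. Take $v$ as in \ref{compact} and put $N=\{w\in H:v(w)=0\}$. Then:
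\begin{itemize}
\item $N$ is a normal subgroup of $H$;
\item $N\cap G_0=N\cap G_1=\{e\}$;
\item $a_{0,\beta}a_{1,\beta}^{-1}\in N$ for every $\beta<\alpha$;
\item for finite $A\subseteq H$, among any $v(A)+1$ elements of $\seb(A)$ two are
congruent modulo $N$.
\end{itemize}
Indeed, a failure of any of these would be witnessed by finitely many values of
$v$, and no $v_t$ takes such values. So $G_2=H/N$ is as required.
\end{proof}

\begin{claim}\label{exist}
$\Klf_\mu$ has a universal member.
\end{claim}

\begin{proof}
Fix an increasing sequence of cardinals $\langle\mu_n:n<\omega\rangle$ with limit
$\mu$ and $\mu_0\ge\chi$. Call $(G,\bar a)$ \emph{good} if $G\in\Klf_{\le\mu}$,
$\bar a\in{}^\mu G$, and each $\bar a\rest\mu_n$ is closed in $G$.
\begin{enumerate}
\item[$(*)_1$] If $G\in\Klf_{\le\mu}$ and $\bar a\in{}^\mu G$, then $(G',\bar a)$
is good for some $G'\supseteq G$.
\end{enumerate}
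There are at most $\mu$ pairs $(n,q)$ in which $q$ is a quantifier free type of a
sequence of length $\mu_n$ followed by one of length $\chi$. List them, and build
an increasing continuous chain in $\Klf_{\le\mu}$ starting with $G$. At the step
for $(n,q)$, if some lf extension of the current group has a $\bar b$ such that
$(\bar a\rest\mu_n)^\frown\bar b$ realizes $q$, adjoin such a $\bar b$. The union
of the chain is as required.

Let $\mathscr T$ be the set of all sequences
$\langle\etp(\bar a\rest\mu_l,G):l\le n\rangle$, for $n<\omega$ and good
$(G,\bar a)$. It has at most $2^{2^{\mu_n}}<\mu$ members of length $n+1$. So we
can well order $\mathscr T$ in type $\le\mu$, with shorter sequences first. Along
this order we build an increasing chain of members of $\Klf_{\le\mu}$, starting
with the trivial group and taking unions at limits. At the step for
$\eta=\langle q_0,\dots,q_n\rangle$ we choose a sequence $\bar c_\eta$ of length
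$\mu_n$ in the new group such that:
\begin{enumerate}
\item[$(*)_2$] $\bar c_\eta$ is closed, its $\etp$ is $q_n$, and if $n>0$ it
extends $\bar c_{\eta\rest n}$.
\end{enumerate}

Let $U'$ be the group built so far, and let $(G,\bar a)$ witness that
$\eta\in\mathscr T$. If $n=0$, pass to $U'\times G$ and let $g$ be the natural
embedding of $G$. If $n>0$, then $\bar c_{\eta\rest n}$ was closed when it was
chosen, so
\[
\etp(\bar c_{\eta\rest n},U')=q_{n-1}=\etp(\bar a\rest\mu_{n-1},G).
\]
By \ref{amalg} we can pass to an extension of $U'$ into which $G$ has an
embedding $g$ with $g(\bar a\rest\mu_{n-1})=\bar c_{\eta\rest n}$. In both cases
let $\bar c_\eta=g(\bar a\rest\mu_n)$. As $\bar a\rest\mu_n$ is closed in $G$,
$(*)_2$ holds.

Let $U\in\Klf_{\le\mu}$ be the union of the chain. Given $G\in\Klf_\mu$, let
$\bar a\in{}^\mu G$ list its elements and take $G'$ as in $(*)_1$. Put
$\eta_n=\langle\etp(\bar a\rest\mu_l,G'):l\le n\rangle$. The sequences
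$\bar c_{\eta_n}$ extend one another, and $\bar c_{\eta_n}$ has the same
quantifier free type as $\bar a\rest\mu_n$. So sending $\bar a$ to
$\bigcup_n\bar c_{\eta_n}$ embeds $G$ into $U$.
\end{proof}

\subsection{Conclusions}\

\begin{proof}[Proof of Theorem \ref{main}]
(A)$\Rightarrow$(B) is trivial, and (B)$\Rightarrow$(C) is \ref{nonexist}. Next,
(C)$\Rightarrow$(D) holds by \ref{ketonen}; for $\lambda<\kappa$ use the
principal ultrafilter concentrated on the point $\lambda$. Lastly,
(D)$\Rightarrow$(A) is \ref{exist}.
\end{proof}

Recall from \cite{BM} that an uncountable $\kappa$ is \emph{$\omega_1$-strongly
compact} if and only if $[\lambda]^{<\kappa}$ carries a fine countably complete
ultrafilter for every $\lambda\ge\kappa$.

\begin{conclusion}\label{concl}
1) Let $\mu>\aleph_0$ be strong limit of cofinality $\aleph_0$ with no measurable
cardinal below it, for example $\mu=\beth_\omega$. Then $\Klf_\lambda$ has no
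universal member whenever $\mu\le\lambda<2^\mu$.

\noindent
2) Assume GCH and let $\mu>\aleph_0$. Then $\Klf_\mu$ has a universal member if
and only if $\cf(\mu)=\aleph_0$ and \ref{main}(C) holds. In particular, if $V=L$,
there is no universal lf group in any uncountable cardinality.

\noindent
3) There is an $\omega_1$-strongly compact cardinal if and only if $\Klf_\mu$ has
a universal member for every large enough strong limit $\mu$ of cofinality
$\aleph_0$.
\end{conclusion}

\begin{proof}
1) A uniform countably complete ultrafilter on an infinite cardinal below $\mu$
is non-principal, and so gives a measurable cardinal below $\mu$. Hence (C)
fails, and so does (B).

\noindent
2) If $\cf(\mu)=\aleph_0$, then $\mu$ is a strong limit and \ref{main} applies.
If $\cf(\mu)>\aleph_0$, there is no universal member by \cite{GrSh}. (That paper
speaks of existentially closed lf groups. This makes no difference, as every
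infinite lf group embeds into an existentially closed one of the same
cardinality.) If $V=L$, then GCH holds and there are no measurable cardinals.

\noindent
3) An $\omega_1$-strongly compact $\kappa$ witnesses (D) for every
$\mu>\kappa$. Suppose there is no such $\kappa$. By \ref{ketonen} there are
arbitrarily large regular cardinals carrying no uniform countably complete
ultrafilter. Above any given cardinal choose such cardinals $\lambda_n$ with
$2^{\lambda_n}<\lambda_{n+1}$. Their supremum is a strong limit of cofinality
$\aleph_0$ at which (C) fails.
\end{proof}

\begin{remark}
1) By \ref{main} and \cite{Sh1175}, the canonical universal lf group of
cardinality $\mu$ exists exactly when \ref{main}(C) holds.

\noindent
2) In \cite{Sh1098,Sh1175} it is suggested that a universal member might exist
when $\mu$ is a limit of $\omega$ measurable cardinals. It is well known that a
uniform countably complete ultrafilter on a regular $\lambda$ makes every
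stationary subset of $S^\lambda_{\aleph_0}$ reflect. So if $\square_\nu$ holds for
unboundedly many $\nu<\mu$, there is no universal member of $\Klf_\mu$, however
many measurable cardinals lie below $\mu$.
\end{remark}

\begin{thebibliography}{GrSh:174}

\bibitem[BM14]{BM}
J.~Bagaria and M.~Magidor, \emph{On $\omega_1$-strongly compact cardinals},
J. Symbolic Logic \textbf{79} (2014), 266--278.

\bibitem[BS18]{BS}
W.~Boney and I.~Souldatos, \emph{A lower bound for the Hanf number for joint
embedding}, arXiv:1808.03017.

\bibitem[Go20]{Go}
G.~Goldberg, \emph{Some combinatorial properties of Ultimate $L$ and $V$},
arXiv:2007.04812.

\bibitem[Gr80]{Gr}
R.~I. Grigorchuk, \emph{On Burnside's problem on periodic groups},
Funct. Anal. Appl. \textbf{14} (1980), 41--43.

\bibitem[KW73]{KW}
O.~H. Kegel and B.~A.~F. Wehrfritz, \emph{Locally Finite Groups},
North-Holland, 1973.

\bibitem[Ke72]{Ke}
J.~Ketonen, \emph{Strong compactness and other cardinal sins},
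Ann. Math. Logic \textbf{5} (1972), 47--76.

\bibitem[NN59]{NN}
B.~H. Neumann and H.~Neumann, \emph{Embedding theorems for groups},
J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem[Us20]{Us}
T.~Usuba, \emph{A note on $\delta$-strongly compact cardinals},
arXiv:2001.02124.

\bibitem[GrSh:174]{GrSh}
R.~Grossberg and S.~Shelah, \emph{On universal locally finite groups},
Israel J. Math. \textbf{44} (1983), 289--302.

\bibitem[Sh:460]{Sh460}
S.~Shelah, \emph{The Generalized Continuum Hypothesis revisited},
Israel J. Math. \textbf{116} (2000), 285--321.

\bibitem[Sh:1029]{Sh1029}
S.~Shelah, \emph{No universal group in a cardinal}, Forum Math. (2016),
arXiv:1311.4997.

\bibitem[Sh:1098]{Sh1098}
S.~Shelah, \emph{LF groups, aec amalgamation, few automorphisms},
arXiv:1901.09747.

\bibitem[Sh:1175]{Sh1175}
S.~Shelah, \emph{Canonical universal locally finite groups},
Rend. Sem. Mat. Univ. Padova \textbf{149} (2023), 25--44, arXiv:2303.03788.

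\bibitem[Sh:1181]{Sh1181}
S.~Shelah, \emph{Density of indecomposable locally finite groups},
Rend. Sem. Mat. Univ. Padova \textbf{144} (2020), 253--270.

\end{thebibliography}

\end{document}
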